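\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lf}{lf}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Powers of path ideals of rooted trees]{Graded Betti Numbers of All Powers of Path Ideals of Rooted Trees}
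\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\subset S$ be the ideal generated by the directed paths on $t$ vertices in a rooted tree $\Gamma$. We determine the multigraded Betti numbers of every power of $I$: they count markings of $\Gamma$ that obey three local rules. This gives exact formulas for the regularity and projective dimension of every power, and the bound $\reg(S/I^s)\le t(s-1)+(t-1)\reg(S/I)$, in which the factor $t-1$ is optimal. For $t=2$ we express the depth of every power of the edge ideal of a forest in terms of dominating sets.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about the edge ideal of a graph is to read its minimal free resolution off the graph. Conca and De Negri \cite{CDN} replaced the edges by longer directed paths, and so obtained the \emph{path ideals}. This paper concerns the path ideals of rooted trees and their powers. The edges of a rooted tree are directed away from the root, and a \emph{rooted forest} is a disjoint union of rooted trees.

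\begin{definition}
Let $\Gamma$ be a rooted forest with vertex set $V$, let $\Bbbk$ be a field, and let $t\ge2$. A \emph{$t$-path} is a directed path with $t$ vertices. The \emph{path ideal} of $\Gamma$ is
\[
I_t(\Gamma)=(x_{v_1}\cdots x_{v_t}\mid v_1,\dots,v_t\text{ is a $t$-path})\subset S=\Bbbk[x_v\mid v\in V].
\]
\end{definition}

He and Van Tuyl \cite{HeVT} showed that $I=I_t(\Gamma)$ is the facet ideal of a simplicial forest. Bouchat, H\`a and O'Keefe \cite{BHO} gave a recursion for the graded Betti numbers of $I$ and an upper bound for its regularity. These Betti numbers were studied further in \cite{BB,KS} and, for all simplicial forests, in \cite{EF}.

Much less is known about the powers $I^s$. For path graphs, their regularity is found in \cite{SL} and their Betti numbers in \cite{BCV}. Their regularity is also known for $t=2$ \cite{BHT}, and for brooms and perfect trees of height $t-1$ \cite{KK}. In each of these cases $\reg I^s=t(s-1)+\reg I$. Kumar and Kumar \cite{KK} conjectured the corresponding upper bound for simplicial trees. Namiq \cite{Na} recently disproved their conjecture, and showed that the facet ideal $J$ of a simplicial forest on $n$ vertices, with largest facet size $D$, satisfies
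\begin{equation}\label{eq:namiq}
\reg J^s\le sD+\min\{s,n+1\}(\reg J-D)\le s\reg J.
\end{equation}
Our goal is to compute all the Betti numbers of $I_t(\Gamma)^s$, with no restriction on $\Gamma$, $t$ or $s$.

The paper is arranged as follows. Section \ref{sec:betti} contains the main result, Theorem \ref{thm:main}: the multigraded Betti numbers of $S/I^s$ count markings of $\Gamma$. In particular they do not depend on $\Bbbk$. In Section \ref{sec:reg} we deduce exact formulas for the regularity and projective dimension of every power (Theorem \ref{thm:reg}). For $s=1$, the recursion and the bound of \cite{BHO} are replaced by closed formulas (Corollary \ref{cor:first}). Section \ref{sec:bound} compares the powers with $I$ itself. Theorem \ref{thm:bound} states that
\[
\reg(S/I)\le \reg(S/I^s)-t(s-1)\le (t-1)\reg(S/I).
\]
The factor $t-1$, unlike the factor in \eqref{eq:namiq}, involves neither $s$ nor the number of vertices, and it is optimal. In Section \ref{sec:edge} we take $t=2$ and find the depth of every power of the edge ideal of every forest (Theorem \ref{thm:depth}). To our knowledge, the full depth function was previously available only for special families, such as paths, starlike trees and whiskered forests \cite{BC,MTV,HHV,Wh}.

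Several ingredients of the proof have familiar sources. The packing procedure in Section \ref{sec:betti} is a form of the greedy algorithm for totally balanced matrices \cite{HKS}. Lemma \ref{lem:split} is modeled on the near-cones of Bj\"orner and Kalai \cite{BK}. Breaking a filtered complex into pieces with one or two generators goes back to Barannikov \cite{Ba}. The vanishing on $\Tor$ of the inclusion $I^{s+1}\subset I^s$, which we reprove in one line, appears in \cite{NV}.

\section{Powers of Path Ideals and Graded Betti Numbers}\label{sec:betti}

Throughout, $\Gamma$ is a rooted forest with $n$ vertices and $I=I_t(\Gamma)\ne0$. The \emph{level} of a vertex is its distance from the root of its component. We picture the roots at the top. We write $\Gamma_v$ for the subtree formed by $v$ and its descendants, and also for its vertex set. It is convenient to add a vertex $o\notin V$, carrying no variable, whose children are the roots; thus $\Gamma_o=V\cup\{o\}$. We put $\beta_{i,\ba}(N)=\dim\Tor_i^S(N,\Bbbk)_{\ba}$ for $\ba\in\mathbb N^V$, and write $\one_G$ for the indicator vector of $G\subseteq V$.

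A \emph{partition} is a weakly decreasing sequence $\alpha=(\alpha_1,\alpha_2,\dots)$ of nonnegative integers that is eventually zero. Its \emph{parts} are its nonzero terms, and $\ell(\alpha)$ is their number. The union $\alpha\cup\beta$ collects the parts of both partitions, and an integer is regarded as a partition with at most one part. Let $\bar\alpha$ consist of the parts of $\alpha$ smaller than $t$, and put
\[
\theta_b\alpha=(\alpha_1+1,\dots,\alpha_b+1,0,\dots)\qquad(b\ge0).
\]
Partitions are ordered lexicographically. If $\alpha\le\beta$, then $\alpha\cup\gamma\le\beta\cup\gamma$ and $\theta_b\alpha\le\theta_b\beta$.

\medskip
\noindent{\bf Markings.} Fix a linear order on $V$ in which parents precede their children.

\begin{definition}\label{def:marking}
A \emph{marking} of $\Gamma$ specifies a set $R\subseteq V$ of \emph{raised} vertices. It also gives each $v\in\Gamma_o$ a \emph{kind} (empty, continuing or starting), an integer $k_v\ge0$, and a \emph{type} $(p_v,q_v)$ with $0\le p_v<q_v\le t$. Put $h_w=q_w$ if $w$ is raised and $h_w=p_w$ otherwise. At a vertex $v$, with $w$ running over the children of $v$, let
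\begin{itemize}
\item $h_{v,1}\ge h_{v,2}\ge\cdots$ be the numbers $h_w$, followed by infinitely many zeros;
\item $m_v$ be the least of $t$ and the numbers $q_w$;
\item $f_v$ be the number of children with $h_w\ge m_v$.
\end{itemize}
If $m_v<t$, the \emph{lead} of $v$ is the first child that has $q_w=m_v$ and, subject to this, the largest $p_w$. If $m_v=t$, then $v$ has no lead. We require that $o$ be empty and that the following rules hold.
\begin{enumerate}
\item[(E)] An \emph{empty} vertex has no lead, is not raised, and has $k_v=f_v$ and type $(0,t)$.
\item[(C)] A \emph{continuing} vertex has an unraised lead, $k_v=f_v$, and type $(h_{v,k_v+1}+1,\,m_v+1)$.
\item[(S)] A \emph{starting} vertex has $k_v\ge f_v$, with strict inequality if it has an unraised lead. Its type is $(0,\,h_{v,k_v+1}+1)$.
\end{enumerate}
A marking is \emph{reduced} if it has a nonempty vertex and the first such vertex is not raised.
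\end{definition}

Informally, paths are grown upward from the leaves. A nonempty vertex $v$ carries one undecided path, which so far has either $p_v$ or $q_v$ vertices, and $k_v$ counts the paths that at $v$ become certain to grow into $t$-paths. Since $k_v\ge f_v$, we always have
\begin{equation}\label{eq:short}
h_{v,k_v+1}<m_v .
\end{equation}

\begin{definition}
Let $M$ be a marking with $n_{\rm S}$ starting and $n_{\rm C}$ continuing vertices. Its \emph{cost}, \emph{index} and \emph{excess} are
\[
\kappa(M)=\sum_{v\in\Gamma_o}k_v,\qquad i(M)=n_{\rm S}-|R|,\qquad
\varepsilon(M)=n_{\rm C}+|R|-\sum_{v\in\Gamma_o}\sum_{j=1}^{k_v}h_{v,j}.
\]
Let $\gamma_v$ be the partition formed by those of the numbers $h_{u,j}+\dist(u,v)+1$, for $u\in\Gamma_v$ and $1\le j\le k_u$, that are at most $t$. The \emph{multidegree} of $M$ is the vector $\ba$ with $a_v=\ell(\gamma_v)$ if $v$ is empty and $a_v=\ell(\gamma_v)+1$ otherwise.
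\end{definition}

\begin{lemma}\label{lem:gamma}
Every part of $\gamma_v$ is at least $q_v$, and $\gamma_v=\emptyset$ if $v$ is empty. The multidegree $\ba$ of $M$ satisfies $|\ba|-i(M)=t\kappa(M)+\varepsilon(M)$.
\end{lemma}

\begin{proof}
The parts of $\gamma_v$ arise by adding $1$ to the parts of the partitions $\bar\gamma_w$, for $w$ a child of $v$, and to those of $h_{v,1},\dots,h_{v,k_v}$ that are smaller than $t$. By induction the former are at least $m_v$. If $v$ is empty or continuing, so are the latter, which settles these two cases. If $v$ is starting, all these numbers are at least $h_{v,k_v+1}=q_v-1$, by \eqref{eq:short}.

In particular $\gamma_o=\emptyset$. Hence each pair $(u,j)$ contributes to $\gamma_v$ for exactly $t-h_{u,j}$ vertices $v\in V$. So $|\ba|=n_{\rm S}+n_{\rm C}+t\kappa(M)-\sum_u\sum_{j\le k_u} h_{u,j}$.
\end{proof}

\begin{theorem}\label{thm:main}
For all $s\ge1$, $i\ge0$ and $\ba\ne0$, the Betti number $\beta_{i,\ba}(S/I_t(\Gamma)^s)$ is the number of reduced markings of $\Gamma$ with cost $s-1$, index $i$ and multidegree $\ba$. In particular, it does not depend on $\Bbbk$.
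\end{theorem}

\begin{example}
Let $t=2$, and let $\Gamma$ be a root $v$ with two children $w_1,w_2$, so that $I=x_v(x_{w_1},x_{w_2})$. In a reduced marking $v$ is continuing and unraised. Consider those of cost $s-1$. Two of them have just one nonempty leaf, and these have index $1$. In the others both leaves are starting and $w_1$ is the lead. If $w_2$ is raised, then $k_{w_1}+k_{w_2}=s-2$ and the index is $1$. If not, then $k_{w_1}+k_{w_2}=s-1$ and the index is $2$. Thus $\beta_1(S/I^s)=s+1$ and $\beta_2(S/I^s)=s$, as expected.
\end{example}

The rest of this section proves Theorem \ref{thm:main}. We describe membership in $I^s$ by a greedy procedure, use this description to simplify the Koszul complex, and then decompose the complex one vertex at a time.

\medskip
\noindent{\bf Packing Paths.} For $\bc\in\mathbb N^V$ define partitions from the leaves upward by
\[
\lambda_v=\theta_{c_v}\Big(\bigcup_w\bar\lambda_w\Big).
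\]
Here and below, $w$ runs over the children of $v$. For $1\le j\le t$, let $N_{v,j}(\bc)$ be the number of parts of $\lambda_v$ that are at least $j$, plus the number of parts equal to $t$ in all the $\lambda_u$ with $u\in\Gamma_v\setminus v$. The definition of $\theta_b$ gives
\begin{equation}\label{eq:N}
N_{v,1}=c_v+\sum_wN_{w,t},\qquad
N_{v,j}=\min\Big\{N_{v,1},\ \sum_wN_{w,j-1}\Big\}\quad(2\le j\le t).
\end{equation}
So every $N_{v,j}$ is nondecreasing in $\bc$. Let $\nu(\bc)$ be the sum of the numbers $N_{v,t}(\bc)$ over the roots $v$.

\begin{lemma}\label{lem:pack}
\begin{enumerate}
\item $N_{v,t}(\bc)$ is the largest $s$ with $x^{\bc}\in I_t(\Gamma_v)^sS$, and $\nu(\bc)$ is the largest $s$ with $x^{\bc}\in I^s$. In particular, adding $1$ to a coordinate of $\bc$ raises each of these numbers by at most $1$.
\item Let $y\in V$ be the parent of $v$, and let $c_y\ge1$. If $N_{v,t}(\bc+\one_u)>N_{v,t}(\bc)$, then $\nu(\bc+\one_u-\one_y)\ge\nu(\bc)$.
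\end{enumerate}
\end{lemma}

\begin{proof}
(1) The parts of $\lambda_v$ are the sizes of $c_v$ directed paths beginning at $v$. Each is either $v$ alone or extends one of the paths attached to a child, and no path is extended twice. Those that reach $t$ vertices give $N_{v,t}$ paths in $\Gamma_v$ whose product divides $x^{\bc}$.

Conversely, take a multiset of $t$-paths whose product divides $x^{\bc}$, and let $n_{v,j}$ count its members with at least $j$ vertices in $\Gamma_v$. A path meeting $\Gamma_v$ contains $v$ or lies in some $\Gamma_w$, so $n_{v,j}\le n_{v,1}\le c_v+\sum_w n_{w,t}$. Also $n_{v,j}\le\sum_w n_{w,j-1}$ for $j\ge2$. By \eqref{eq:N} and induction, $n_{v,j}\le N_{v,j}$.

(2) Here $u\in\Gamma_v$. On passing from $\bc$ to $\bc+\one_u-\one_y$, none of the numbers attached to the children of $y$ decreases. Neither does $N_{y,1}$, because the gain in $N_{v,t}$ makes up for the loss in $c_y$. By \eqref{eq:N}, no number attached to $y$ or to an ancestor of $y$ decreases.
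\end{proof}

\medskip
\noindent{\bf Splitting the Koszul Complex.} Fix $\ba\in\mathbb N^V$ and put $a_o=0$. Let $(K,\partial)$ be the part of multidegree $\ba$ in the Koszul complex of $S$ on the variables. It has a basis of elements $e_G$, for $G\subseteq\supp\ba$, where $e_G$ stands for $x^{\ba-\one_G}\bigwedge_{u\in G}e_u$. The differential is $\partial e_G=\sum_{u\in G}\pm e_{G\setminus u}$. We evaluate $\lambda_v$, $N_{v,j}$ and $\nu$ at $e_G$ by taking $\bc=\ba-\one_G$. No term of $\partial$ decreases $N_{v,j}$ or $\nu$. By Lemma \ref{lem:pack}, the subquotient of $K$ on which $\nu=s$ computes $\Tor(I^s/I^{s+1},\Bbbk)_{\ba}$.

For $D\subseteq V$, let $\partial^D$ be the sum of the terms of $\partial$ that preserve $N_{v,t}$ for all $v\in D$. This is the differential of an associated graded complex, so $(\partial^D)^2=0$. The differential $\partial^V$ preserves $\nu$.

\begin{lemma}\label{lem:split}
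The associated graded complex of $(K,\partial)$ with respect to $\nu$ is isomorphic to $(K,\partial^V)$, by an isomorphism that preserves $\nu$.
\end{lemma}

\begin{proof}
We add the vertices to $D$ one at a time, children before parents. It suffices to show that adding a vertex $v$ does not change the $\nu$-associated graded complex of $(K,\partial^D)$ up to isomorphism. Let $y$ be the parent of $v$.

Suppose that $a_y=0$. No $t$-path dividing $x^{\ba}$ contains $y$, so $\nu-N_{v,t}$ depends only on the coordinates outside $\Gamma_v$. Every term that raises $N_{v,t}$ therefore raises $\nu$, and the two associated graded complexes are equal.

Suppose that $a_y\ge1$. Write $\partial^D=\iota+\partial_0+\partial_1$, where $\iota$ deletes $y$ from $G$, and $\partial_j$ collects the remaining terms that raise $N_{v,t}$ by $j$. Then $\partial^{D\cup\{v\}}=\iota+\partial_0$. Let $e$ be left exterior multiplication by $e_y$, so that $\iota e+e\iota=1$. The conditions defining $\partial_0$ and $\partial_1$ do not involve $y$, so both maps anticommute with $\iota$ and with $e$. Hence $(\partial_0+\partial_1)^2=0$, and sorting terms by $N_{v,t}$ gives $\partial_1^2=0$ and $\partial_0\partial_1+\partial_1\partial_0=0$. The map $\psi=e\partial_1$ thus satisfies
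\[
\iota\psi-\psi\iota=\partial_1,\qquad \partial_0\psi=\psi\partial_0,\qquad \psi\partial_1=0,\qquad\psi^2=0 .
\]
It follows that $(\iota+\partial_0)(1+\psi)=(1+\psi)(\iota+\partial_0+\partial_1)$. By Lemma \ref{lem:pack}(2), $\psi$ does not decrease $\nu$. So $1+\psi$ is an isomorphism of $\nu$-filtered complexes, with inverse $1-\psi$.
\end{proof}

\medskip
\noindent{\bf Labeled Complexes.} A \emph{labeled complex} is a finite complex of vector spaces with a basis, each element of which carries a partition (its \emph{label}) and an integer (its \emph{weight}). The differential must preserve weights and must not decrease labels. An isomorphism and its inverse must also have these two properties. We use three operations.
\begin{itemize}
\item In a tensor product we take unions of labels and sums of weights.
\item $\Theta_0C$ is $C$ with every label replaced by $\emptyset$. For $b\ge1$, $\Theta_bC$ is the tensor product of $C$ with the complex $\Bbbk e\to\Bbbk$, $e\mapsto1$. If $z$ has label $\alpha$, then $z\otimes1$ gets label $\theta_b\alpha$ and $z\otimes e$ gets label $\theta_{b-1}\alpha$. Weights are unchanged.
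\item If all parts of all labels are at most $t$, then $\cl C$ is the associated graded complex of $C$ with respect to the number of parts equal to $t$. This number is added to the weight, and each label $\alpha$ is replaced by $\bar\alpha$.
\end{itemize}
All three respect direct sums and isomorphisms. This is because $\cup$, $\theta_b$ and the number of parts equal to $t$ are monotone in the lexicographic order, and $\alpha\mapsto\bar\alpha$ is monotone when that number is fixed.

Let $[\alpha]$ be a single basis element in degree $0$ with label $\alpha$. For $\alpha\le\beta$, let $[\alpha,\beta]$ consist of an element in degree $1$ with label $\alpha$, which maps to an element in degree $0$ with label $\beta$. Let $\Sigma$ raise homological degrees by $1$. Direct sums of shifts of complexes $[\alpha,\alpha]$ are called \emph{trivial}. They are acyclic.

\begin{lemma}\label{lem:rules}
\begin{enumerate}
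\item If $\alpha\cup\beta'\ge\beta\cup\alpha'$, then $[\alpha,\beta]\otimes[\alpha',\beta']\cong[\alpha,\beta]\otimes([\beta']\oplus\Sigma[\alpha'])$.
\item $\Theta_0[\alpha]=[\emptyset]$, and $\Theta_b[\alpha]=[\theta_{b-1}\alpha,\theta_b\alpha]$ for $b\ge1$.
\item Let $r$ be the first index with $\alpha_r\ne\beta_r$, or $r=\infty$ if $\alpha=\beta$. Up to a trivial summand,
\[
\Theta_b[\alpha,\beta]\cong
\begin{cases}
0&\text{if } b<r,\\
[\theta_b\alpha,\theta_b\beta]&\text{if } b=r,\\
\Theta_b[\beta]\oplus\Sigma\Theta_b[\alpha]&\text{if } b>r.
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (2) and the case $b=0$ of (3) are immediate. In the other cases the complex has a basis $1,\,e,\,e',\,e\wedge e'$ with $\partial e=\partial e'=1$. Call the labels $A,B,B',C$, in this order, and name the elements so that $B\ge B'$. Replacing $e'$ by $e'-e$ is then an allowed change of basis, and it shows that the complex is $[B,A]\oplus\Sigma[C,B']$.

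For (1) we have $B=\alpha\cup\beta'$ and $B'=\beta\cup\alpha'$. For (3) we have $A=\theta_b\beta$ and $C=\theta_{b-1}\alpha$. If $b\le r$, then $B=\theta_b\alpha$ and $B'=\theta_{b-1}\beta=C$, and moreover $B=A$ when $b<r$. If $b>r$, then $B=\theta_{b-1}\beta$ and $B'=\theta_b\alpha$.
\end{proof}

The lemma also shows that a trivial complex stays trivial under $\Theta_b$ and under tensoring with $[\alpha']$ or $[\alpha',\beta']$. The same is clear for $\cl$. We may therefore ignore trivial summands.

\begin{proposition}\label{prop:gr}
For $s\ge0$, $\beta_{i,\ba}(I^s/I^{s+1})$ is the number of markings of $\Gamma$ with cost $s$, index $i$ and multidegree $\ba$.
\end{proposition}

\begin{proof}
For $v\in V$, let $K_v$ be spanned by the $e_G$ with $G\subseteq\Gamma_v\cap\supp\ba$, with differential $\partial^{\Gamma_v}$, labels $\bar\lambda_v$ and weights $N_{v,t}$. For $v\in\Gamma_o$, put $L_v=\Theta_{a_v}(\bigotimes_wK_w)$. The definition of $\lambda_v$ says that $K_v=\cl L_v$, and that $L_o$ is $(K,\partial^V)$ weighted by $\nu$.

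By a marking of $\Gamma_v$ we mean the data of Definition \ref{def:marking} on $\Gamma_v$, obeying (E), (C) and (S), where it is left undecided whether $v$ is raised.

\smallskip
\noindent{\bf Claim.} Up to a trivial summand, $L_v$ is a direct sum with one term for each marking of $\Gamma_v$ of multidegree $\ba|_{\Gamma_v}$. The term is $[\emptyset]$ if $v$ is empty, and $[\gamma_v\cup p_v,\gamma_v\cup q_v]$ otherwise. Its weight is $\sum_{u\in\Gamma_v}k_u-\ell(\gamma_v)$. It is shifted once for each vertex of $\Gamma_v\setminus v$ that is nonempty, unraised, and not the lead of a continuing vertex.

\smallskip
For $v=o$, the condition $a_o=0$ says that $o$ is empty. The weight is then $\kappa(M)$, and the shift is $(n_{\rm S}+n_{\rm C})-|R|-n_{\rm C}=i(M)$. So the proposition follows from the claim and Lemma \ref{lem:split}.

We prove the claim from the leaves upward. Fix a marking of $\Gamma_w$, of multidegree $\ba|_{\Gamma_w}$, for each child $w$ of $v$. This determines $m_v$ and the lead. Apply $\cl$ to the term of each child.
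\begin{itemize}
\item If $w$ is empty, we get $[\emptyset]$.
\item If $w$ is nonempty and $q_w=t$, then $\bar\gamma_w=\emptyset$ by Lemma \ref{lem:gamma}, and we get $[\emptyset]\oplus\Sigma[p_w]$. The first summand has one more unit of weight than the second.
\item If $q_w<t$, we get $[\bar\gamma_w\cup p_w,\bar\gamma_w\cup q_w]$. The lead $w_0$ satisfies $p_{w_0}\cup q_w\ge q_{w_0}\cup p_w$. So for $w\ne w_0$, Lemma \ref{lem:rules}(1) lets us replace this factor of the tensor product by $[\bar\gamma_w\cup q_w]\oplus\Sigma[\bar\gamma_w\cup p_w]$.
\end{itemize}
In the last two cases we read the two summands as ``$w$ is raised'' and ``$w$ is unraised''. The tensor product thus splits according to which nonempty children other than the lead are raised. Fix one such choice.

Let $\delta=\bigcup_w\bar\gamma_w$. All parts of $\delta$ are at least $m_v$. Let $g$ be the number of children with $h_w=t$. Let $\alpha$ be the union of $\delta$ and the numbers $h_w<t$, computed with the lead (if any) unraised, and let $\beta$ be the same union with the lead raised. Our summand is $[\alpha]$ if there is no lead and $[\alpha,\beta]$ otherwise. Its weight is $\sum_{u\in\Gamma_v\setminus v}k_u-\ell(\delta)+g$.

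Any extension of our data to $v$ has $\ell(\gamma_v)=\ell(\delta)+k_v-g$, so this weight is the claimed one. If $v$ is to be nonempty, the multidegree forces
\begin{equation}\label{eq:k}
k_v=a_v-1-\ell(\delta)+g .
\end{equation}
Assume that this number is at least $f_v$, and consider $\alpha$ or $\beta$ according to the state of the lead. By \eqref{eq:short}, its first $a_v-1$ terms are the parts of $\delta$ together with $h_{v,g+1},\dots,h_{v,k_v}$, and its next term is $h_{v,k_v+1}$. Applying $\theta_{a_v-1}$ therefore gives $\gamma_v$, and applying $\theta_{a_v}$ gives $\gamma_v\cup(h_{v,k_v+1}+1)$.

\noindent{\bf Case 1:} $v$ has no lead. Then $\delta=\emptyset$ and $g=f_v$. If $a_v=0$, the only extension has $v$ empty. If $a_v\ge1$, the only extension has $v$ starting, with $k_v\ge f_v$ given by \eqref{eq:k}. Lemma \ref{lem:rules}(2) gives the claimed term in both cases.

\noindent{\bf Case 2:} $v$ has a lead. Let $f$ be the value of $f_v$ when the lead is unraised; raising the lead makes it $f+1$. The partitions $\alpha$ and $\beta$ first differ at $r=\ell(\delta)+f-g+1$, where $\beta_r=m_v$. By \eqref{eq:k}, $a_v-r=k_v-f$. If $a_v<r$, there is no extension. If $a_v=r$, there is one, with $v$ continuing. If $a_v>r$, there are two, with $v$ starting and the lead raised or unraised. These are the three cases of Lemma \ref{lem:rules}(3), which gives the claimed terms and shifts.
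\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $y\in\supp\ba$. Multiplication by $e_y$ is a contracting homotopy of $K$ that lowers $\nu$ by at most $1$, so $I^{s+1}\subset I^s$ induces zero on $\Tor(-,\Bbbk)_{\ba}$. Hence, with $S/I^0=0$,
\begin{equation}\label{eq:les}
\beta_{i,\ba}(I^s/I^{s+1})=\beta_{i,\ba}(S/I^{s+1})+\beta_{i+1,\ba}(S/I^s)\qquad(s\ge0).
\end{equation}
A marking of multidegree $\ba\ne0$ has a first nonempty vertex $v$. The parent of $v$ is empty, so $q_v=t$. If $v$ is not raised, we may raise it and add $1$ to the number $k$ at its parent, changing nothing else. This is a bijection from reduced to nonreduced markings. It preserves the multidegree, raises the cost by $1$ and lowers the index by $1$.

Let $b_{i,s}$ count the reduced markings of multidegree $\ba$, index $i$ and cost $s$, with $b_{i,-1}=0$. By Proposition \ref{prop:gr}, the left side of \eqref{eq:les} equals $b_{i,s}+b_{i+1,s-1}$. Induction on $s$ gives $b_{i,s}=\beta_{i,\ba}(S/I^{s+1})$.
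\end{proof}

\begin{remark}
Since the rules are local, the graded Betti table of $S/I^s$ can be computed in time polynomial in $n$ and $s$. Count the markings of $\Gamma_v$ by the kind and type of $v$ and by their contributions to cost, index and excess. To pass from the children to $v$, fix the lead, its type and the value $h=h_{v,k_v+1}$. Then run through the children, recording how many have $h_w\ge m_v$, $h_w>h$ and $h_w=h$, and the sum of those $h_w$ that exceed $h$.
\end{remark}

\section{Regularity of Powers of Path Ideals}\label{sec:reg}

We now read off the size of the resolution, first for all powers and then in closed form for $I$ itself.

\begin{theorem}\label{thm:reg}
For every $s\ge1$,
\[
\reg(S/I^s)=t(s-1)+\max_M\varepsilon(M)\qquad\text{and}\qquad\pd(S/I^s)=\max_M i(M),
\]
where $M$ runs over the reduced markings of $\Gamma$ of cost at most $s-1$.
\end{theorem}

\begin{proof}
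With cost exactly $s-1$, this is Theorem \ref{thm:main} combined with Lemma \ref{lem:gamma}. Given a reduced marking of smaller cost, take a nonempty vertex $v$ of largest level. Its children are empty, so $v$ is starting and every $h_{v,j}$ is zero. Increasing $k_v$ gives a reduced marking of larger cost with the same index and excess.
\end{proof}

\begin{definition}
An induced subforest $W$ of $\Gamma$ is \emph{$t$-uniform} if every maximal directed path in $W$ has exactly $t$ vertices. We allow $W=\emptyset$. Let $\lf(W)$ be the number of leaves of $W$, and let $U(W)\subseteq V$ be the set of parents of the roots of $W$.
\end{definition}

\begin{corollary}\label{cor:first}
With $W$ running over the $t$-uniform induced subforests of $\Gamma$,
\[
\sum_{i,\ba}\beta_{i,\ba}(S/I)\,z^ix^{\ba}=\sum_W z^{\lf(W)}\prod_{v\in W}x_v\prod_{v\in U(W)}(1+zx_v).
\]
In particular, $\reg(S/I)$ is the largest number of non-leaves in such a subforest.
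\end{corollary}

\begin{proof}
In a marking of cost $0$ we have $f_v=0$ everywhere. So no vertex is raised, and the multidegree is the indicator vector of the nonempty vertices. We show by induction that every type is $(0,t)$ or has the form $(p,p+1)$.

If $m_v<t$, then $v$ is continuing, since (S) would need $k_v>0$. Its children satisfy $p_w<m_v\le q_w$, so they have type $(m_v-1,m_v)$ or $(0,t)$. Thus $v$ has type $(m_v,m_v+1)$. If $m_v=t$, the children have type $(t-1,t)$ or $(0,t)$, and $v$ is empty or starting. A starting $v$ has type $(0,t)$ if some child has type $(t-1,t)$, and type $(0,1)$ otherwise.

It follows that the vertices of type other than $(0,t)$ form a $t$-uniform subforest $W$, in which $p_v$ is the distance from $v$ down to the leaves. The leaves of $W$ are starting and its other vertices are continuing. Each vertex of $U(W)$ is empty or starting, and all remaining vertices are empty. Conversely, every $W$ and every choice of kinds on $U(W)$ gives a marking of cost $0$. Its index is the number of starting vertices, and its excess is the number of non-leaves of $W$. Apply Theorems \ref{thm:main} and \ref{thm:reg}.
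\end{proof}

For a path graph, $W$ is a union of separated intervals with $t$ vertices each. So $\reg(S/I)=(t-1)\lfloor (n+1)/(t+1)\rfloor$, in agreement with \cite{BHO}.

\section{A Uniform Bound for All Powers}\label{sec:bound}

The excess of a marking can grow with its cost. In this section we find the largest factor by which it can grow.

\begin{theorem}\label{thm:bound}
For every $s\ge1$,
\[
\reg(S/I)\le\reg(S/I^s)-t(s-1)\le(t-1)\reg(S/I).
\]
\end{theorem}

\begin{proof}
The first inequality is immediate from Theorem \ref{thm:reg}. For the second, fix a marking $M$. By Corollary \ref{cor:first}, it suffices to find $t-1$ subforests, each $t$-uniform, that together have at least $\varepsilon(M)$ non-leaves.

\smallskip
\noindent{\bf Step 1: chains.} List the children of each $v\in\Gamma_o$ by decreasing $h_w$, and call those among the first $k_v$ \emph{committed}. Raised vertices are committed, and the lead of a continuing vertex is not. Since $q_w-1\ge p_w$, we have
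\[
\varepsilon(M)\le n_{\rm C}-\sum_{w\text{ committed}}p_w .
\]
The nonempty vertices fall into disjoint maximal \emph{chains} $y_0,y_1,\dots,y_d$, where $y_0$ is starting and $y_j$ is continuing with lead $y_{j-1}$ for $j\ge1$. Call $d$ the length of the chain. Rule (C) gives $q_{y_j}=q_{y_0}+j$ and $p_{y_j}\ge j$, so $d\le t-q_{y_0}$. Call the chain \emph{loose} if $d\ge1$ and $y_d$ is not committed. No vertex of a loose chain is committed, and $\varepsilon(M)$ is at most the total length of the loose chains.

\smallskip
\noindent{\bf Step 2: targets.} Roots have $q_v=t$. For a child $w$ of $v$, the rules and \eqref{eq:short} give $q_v\le q_w+1$. Hence $\level(v)\ge t-q_v$ for every $v\in V$.

We give each loose chain a \emph{target} of level at least $t-1$. If $\level(y_0)\ge t-1$, the target is $y_0$. Otherwise $j_0=t-1-\level(y_0)$ satisfies $1\le j_0\le q_{y_0}-1$. Descend from $y_0$, passing each time from a vertex $v$ to the child in position $k_v+1$ of its list. This produces continuing vertices $z_1,\dots,z_{q_{y_0}-1}$ with $p_{z_j}=q_{y_0}-j$. The target is $z_{j_0}$, which has level $t-1$.

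Go through the targets by decreasing level, and \emph{select} a target unless it or its parent has a selected grandchild. For a selected vertex $z$, let $P_z$ be the $t$-path ending at $z$. Let $Z$ be the union of the sets $P_z\setminus z$.

\smallskip
\noindent{\bf Step 3: a loose chain of length $d$ has at least $d$ vertices in $Z$.} Let $y$ be its target. If $y$ is selected, then $y_1,\dots,y_d\in Z$. Otherwise some selected $z$ is a grandchild of a vertex $v$, where $v$ is $y$ or the parent of $y$. Since $\level(z)\ge t$, the vertex $z$ is the starting vertex of a loose chain. Its parent is therefore an uncommitted continuing child of $v$, and so
\begin{equation}\label{eq:one}
h_{v,k_v+1}\ge1 .
\end{equation}

Suppose that $y=y_0$. If $v=y_0$, then $q_{y_0}\ge2$ by \eqref{eq:one}. If $v=y_1$, then $q_{y_0}=m_v\ge2$ by \eqref{eq:short} and \eqref{eq:one}. In either case $d\le t-2$. As $P_z\setminus z$ contains $v$ and its next $t-3$ ancestors, it contains $y_0,\dots,y_{d-1}$ or $y_1,\dots,y_d$.

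Suppose that $y\ne y_0$. Then the $d+1$ vertices of the chain are proper ancestors of $y$. The set $P_z\setminus z$ contains all proper ancestors of $y$ of level at least $2$, and also the one of level $1$ if $v\ne y$. So the assertion can fail only if $v=y$ and $y_d$ is a root. But then $q_{y_0}=t-d=t-\level(y_0)$, so $j_0=q_{y_0}-1$ and $p_y=1$. By (C) this contradicts \eqref{eq:one}.

The chains are disjoint, so $\varepsilon(M)\le|Z|$.

\smallskip
\noindent{\bf Step 4: coloring.} For $v\in V$, let $J(v)$ be the set of $j\in\{0,\dots,t\}$ such that $\Gamma_v$ has a selected vertex at distance $j$ from $v$. By the selection rule, $J(v)$ contains at most one of $0,1,2$. Hence $|J(v)|\le t-1$.

For each vertex $u$ at which some $P_z$ begins, let $B_u$ be the union of the paths $P_z$ beginning at $u$. This is a $t$-uniform tree, and $Z$ is the set of vertices that are non-leaves of some $B_u$. We color these trees with $t-1$ colors, by increasing level of $u$. If $u$ is a root, use any color. If $u$ has parent $v\in V$, then $t\in J(v)$, and the trees containing $v$ correspond to distinct elements of $J(v)\setminus\{t\}$. There are at most $t-2$ of these trees, and they are already colored. Give $B_u$ a color that none of them has.

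If two of the trees meet or are joined by an edge, then one of them contains the parent of the root of the other, so their colors differ. Each color class is therefore a $t$-uniform induced subforest, and $|Z|\le(t-1)\reg(S/I)$.
\end{proof}

For $t=2$ the two bounds coincide. For larger $t$, the following example shows that the factor $t-1$ cannot be lowered.

\begin{example}\label{ex:comb}
Let $t\ge3$ and $b\ge1$. Take a directed path $v_0,v_1,\dots,v_{2t-4}$, and attach $b$ \emph{legs}, each a directed path with two vertices, to each of $v_{t-2},\dots,v_{2t-4}$.

Suppose that a $t$-uniform subforest $W$ contains a whole leg at $v_j$. The component containing this leg has root $v_{j-t+3}$ and has its leaves at level $j+2$, and $v_{j-t+2}\notin W$. So $W$ contains no whole leg at $v_{j'}$ for $j'<j$. By Corollary \ref{cor:first},
\[
\reg(S/I)\le b+2t-3 .
\]
Now let $\sigma=\min\{s,t-1\}$. On each leg at $v_{t-2},\dots,v_{t-3+\sigma}$, make the lower vertex starting, with $k=0$, and the upper vertex continuing. Make $v_1,\dots,v_{t-3+\sigma}$ continuing and all other vertices empty, and raise nothing. The vertices $v_{t-2},\dots,v_{t-3+\sigma}$ have type $(2,3)$, and $v_1$ has type $(t-1,t)$. The only nonzero numbers $k_v$ are $k_{v_j}=1$ for $t-2\le j<t-3+\sigma$, and there $h_{v_j,1}=2$. This is a reduced marking of cost $\sigma-1$, so
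\[
\reg(S/I^s)-t(s-1)\ge(\sigma b+\sigma+t-3)-2(\sigma-1)=\sigma(b-1)+t-1 .
\]
\end{example}

\begin{remark}
Combine Theorem \ref{thm:bound} with Namiq's inequality \eqref{eq:namiq}, and let $b\to\infty$ in Example \ref{ex:comb}. We find that for all $s\ge1$ and $t\ge2$, the least constant $C$ such that
\[
\reg(S/I^s)\le t(s-1)+C\reg(S/I)
\]
holds for all rooted trees is $C=\min\{s,t-1\}$. The conjecture of \cite{KK} would have given $C=1$. We have not determined the best additive term; in particular, we do not know whether $\reg I^s\le ts+(t-1)(\reg I-t)$ always holds.
\end{remark}

\section{Specialization to Edge Ideals}\label{sec:edge}

Finally let $t=2$, so that $I$ is the edge ideal of the forest $\Gamma$, whatever roots are chosen. A $2$-uniform subforest is an induced union of stars. Corollary \ref{cor:first} and Theorem \ref{thm:bound} thus recover the theorem of Beyarslan, H\`a and Trung \cite{BHT}, that $\reg(S/I^s)-2(s-1)$ is the induced matching number of $\Gamma$.

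We turn to the depth. A set $A\subseteq V$ is \emph{dominating} if every vertex lies in $A$ or has a neighbor in $A$. Let $\Gamma[A]$ be the subforest induced on $A$.

\begin{theorem}\label{thm:depth}
Let $I$ be the edge ideal of a forest $\Gamma$ with at least one edge, and let $s\ge1$. Then $\depth(S/I^s)$ is the least number of connected components of $\Gamma[A]$, as $A$ runs over the dominating sets for which $\Gamma[A]$ has at most $s-1$ edges.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:reg} and the Auslander--Buchsbaum formula, the depth is the minimum of $n-i(M)$ over the reduced markings of cost at most $s-1$. The number $n-i(M)$ is $|R|$ plus the number of continuing or empty vertices in $V$. Continuing vertices have type $(1,2)$. A vertex has a lead exactly when it has a child of type $(0,1)$. By \eqref{eq:short}, it is then continuing or starting of type $(0,1)$.

Given $M$, let $A_0$ be the set of vertices that have a lead. The parent of a vertex of type $(0,1)$ lies in $A_0$, so the root of each component of $\Gamma[A_0]$ is continuing. For $v\in A_0$, every continuing child of $v$ is counted by $f_v\le k_v$. If $v\in A_0$ is starting, then $k_v$ exceeds the number of these children, because either the lead is raised and counted by $f_v$, or $k_v>f_v$. Counting edges by their lower ends, we see that $\Gamma[A_0]$ has at most $\kappa(M)$ edges.

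A starting vertex of type $(0,1)$ has its parent in $A_0$. A starting vertex of type $(0,2)$ has a continuing child, which lies in $A_0$. So the vertices not dominated by $A_0$ are empty. Add a maximal independent set of these vertices to $A_0$. The result is a dominating set that induces at most $\kappa(M)$ edges and at most $n-i(M)$ components.

Conversely, let $A$ be dominating, and call the roots of the components of $\Gamma[A]$ \emph{heads}. We build a marking from the leaves upward. Nothing is raised, and $k_v=0$ unless we say otherwise.
\begin{enumerate}
\item[(a)] A vertex of $A$ that is not a head is starting, with $k_v=1$ if it has a lead.
\item[(b)] A vertex outside $A$ whose parent lies in $A$ is starting.
\item[(c)] A head is continuing if it has a lead, and empty otherwise.
\item[(d)] Any other vertex $v\in V$ has a head among its children. If $v$ has a continuing child, then $v$ is starting, of type $(0,2)$. If not, change one of these heads from empty to starting, which gives it type $(0,1)$, and make $v$ continuing.
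\end{enumerate}
The children of a vertex in $A$ fall under (a) or (b), so they have $h_w=0$. The children of a vertex outside $A$, including $o$, fall under (c) or (d). They have $q_w=2$, except for a head changed in (d). Hence $f_v=0$ everywhere, the rules hold, and $o$ can be taken empty.

The cost is at most the number of vertices in (a), which is the number of edges of $\Gamma[A]$. Each head accounts for exactly one vertex of $V$ that is not starting, so $n-i(M)$ is the number of components of $\Gamma[A]$. This number is less than $n$, since $\Gamma$ has an edge. So some vertex is starting, and $M$ is reduced.
\end{proof}

\begin{remark}
For $s=1$ this is the known description of the depth as the least size of a maximal independent set. In a tree with at least three vertices, the smallest connected dominating set consists of the vertices of degree at least $2$. The depth therefore first equals $1$ when $s$ is the number of these vertices, as shown by Trung \cite{Tr}.
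\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:main} uses the fact that all paths entering $\Gamma_v$ come through one chain of ancestors; this is what makes a total order on the labels sufficient. We do not know whether the Betti numbers of powers of facet ideals of arbitrary simplicial forests have a similar description.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC} S. B\u al\u anescu and M. Cimpoea\c s, \emph{Depth and Stanley depth of powers of the path ideal of a path graph}, arXiv:2303.01132.

\bibitem{BCV} S. B\u al\u anescu, M. Cimpoea\c s and T. Vu, \emph{Graded Betti numbers of powers of path ideals of paths}, arXiv:2405.04747.

\bibitem{Ba} S. A. Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. 21 (1994), 93--115.

\bibitem{BHT} S. Beyarslan, H. T. H\`a and T. N. Trung, \emph{Regularity of powers of forests and cycles}, J. Algebraic Combin. 42 (2015), 1077--1095.

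\bibitem{BK} A. Bj\"orner and G. Kalai, \emph{An extended Euler--Poincar\'e theorem}, Acta Math. 161 (1988), 279--303.

\bibitem{BB} R. R. Bouchat and T. M. Brown, \emph{Multi-graded Betti numbers of path ideals of trees}, J. Algebra Appl. 16 (2017), 1750018.

\bibitem{BHO} R. R. Bouchat, H. T. H\`a and A. O'Keefe, \emph{Path ideals of rooted trees and their graded Betti numbers}, J. Combin. Theory Ser. A 118 (2011), 2411--2425; arXiv:1008.4829.

\bibitem{CDN} A. Conca and E. De Negri, \emph{$M$-sequences, graph ideals, and ladder ideals of linear type}, J. Algebra 211 (1999), 599--624.

\bibitem{EF} N. Erey and S. Faridi, \emph{Multigraded Betti numbers of simplicial forests}, arXiv:1310.7484; and \emph{Betti numbers of monomial ideals via facet covers}, J. Pure Appl. Algebra 220 (2016), 1990--2000.

\bibitem{HHV} N. T. Hang, T. T. Hien and T. Vu, \emph{Depth of powers of edge ideals of Cohen--Macaulay trees}, arXiv:2309.05011.

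\bibitem{HeVT} J. He and A. Van Tuyl, \emph{Algebraic properties of the path ideal of a tree}, Comm. Algebra 38 (2010), 1725--1742.

\bibitem{HKS} A. J. Hoffman, A. W. J. Kolen and M. Sakarovitch, \emph{Totally-balanced and greedy matrices}, SIAM J. Algebraic Discrete Methods 6 (1985), 721--730.

\bibitem{KS} D. Kiani and S. Saeedi Madani, \emph{Betti numbers of path ideals of trees}, Comm. Algebra 44 (2016), 5376--5394.

\bibitem{KK} Ajay Kumar and Arvind Kumar, \emph{Powers of facet ideals of simplicial trees}, arXiv:2306.01994.

\bibitem{MTV} N. C. Minh, T. N. Trung and T. Vu, \emph{Depth of powers of edge ideals of cycles and trees}, arXiv:2308.00874.

\bibitem{Na} M. R. Namiq, \emph{Regularity and linear quotients of powers of facet ideals of simplicial forests}, arXiv:2612.07297.

\bibitem{NV} H. D. Nguyen and T. Vu, \emph{Powers of sums and their homological invariants}, J. Pure Appl. Algebra 223 (2019), 3081--3111.

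\bibitem{SL} J. Shan and D. Lu, \emph{Regularity of powers of path ideals of line graphs}, arXiv:2305.00670.

\bibitem{Tr} T. N. Trung, \emph{Stability of depths of powers of edge ideals}, J. Algebra 452 (2016), 157--187.

\bibitem{Wh} \emph{Depth formulas and monotonicity for powers of edge and complementary edge ideals}, preprint, arXiv:2612.10682.

\end{thebibliography}

\end{document}
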